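\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,noend,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\nm}[1]{\|#1\|_1}

\title{Tight Approximation Bounds for One-Sided Smooth Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghadiri, Santiago and Shepherd introduced one-sided smoothness in order to carry the multilinear framework past submodular functions. They showed that a monotone, one-sided $\sigma$-smooth function can be maximized over a downward-closed polytope within a factor depending only on $\sigma$, and they left the correct dependence open. We determine it for every $\sigma\ge0$. The threshold is
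\[
\rho(\sigma)=1-\exp\left(-\int_0^1\frac{(2\sigma+1)\,t^{2\sigma}}{(1+t)^{2\sigma+1}-t^{2\sigma+1}}\,dt\right),
\]
which equals $1-1/e$ at $\sigma=0$ and is asymptotic to $4^{-\sigma}$. We give a deterministic polytime $(1-\epsilon)\rho(\sigma)$-approximation that needs no Lipschitz or locality assumption. It improves the original ratio, and a recent one of Pedramfar and Aggarwal, for all $\sigma>0$, and by a factor $\Theta(\sigma)$ for large $\sigma$. We also prove that a $(\rho(\sigma)+\epsilon)$-approximation requires exponentially many queries, even under a cardinality constraint. For fixed $\sigma$, the same threshold holds under a matroid constraint for set functions whose multilinear extension is one-sided $\sigma$-smooth.

When the third-order partial derivatives are non-positive, we improve the ratio $1/(4\sigma+3)$ to $1/(2\sigma+3)$. For $\sigma$-semi-metric diversity maximization over a matroid, we improve $\Omega(1/\sigma^{3/2})$ to $(1-\epsilon)/(2\sigma)$, which is optimal under the exponential time hypothesis.
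\end{abstract}

\section{Introduction}\label{sec:intro}

A monotone submodular function can be maximized over a matroid within a factor $1-1/e$ \cite{V08,CCPV}, and no algorithm making polynomially many value queries does better \cite{NW}. The algorithm passes from the set function $f$ to its \emph{multilinear extension} $F(x)=\E[f(T)]$, where the random set $T$ contains each element $i$ independently with probability $x_i$. Its analysis rests on the concavity of $F$ in non-negative directions.

Many natural objectives lack this concavity. A standard example is a \emph{diversity function} $d(S)=\frac12\sum_{i,j\in S}A_{ij}$, where $A\ge0$ is symmetric with zero diagonal. Ghadiri, Santiago and Shepherd \cite{GSS} measure the failure of concavity by one parameter. A function $F\in\mathbf C^2$ on $[0,1]^n$ is \emph{one-sided $\sigma$-smooth}, or \emph{$\sigma$-OSS}, if
\begin{equation}\label{eq:oss}\tag{OSS}
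\tfrac12\,u^T\nabla^2F(x)\,u\le\sigma\,\frac{\nm u}{\nm x}\,u^T\nabla F(x)
\qquad\text{for all }x\in[0,1]^n\setminus\{0\}\text{ and }u\ge0.
\end{equation}
Multilinear extensions of submodular functions are $0$-OSS. The extension of a diversity function is $\sigma$-OSS when $A$ is a \emph{$\sigma$-semi-metric}, meaning that $A_{ik}\le\sigma(A_{ij}+A_{jk})$ for all $i,j,k$ \cite{GSS}.

The main fractional result of \cite{GSS} concerns $\max\{F(x):x\in P\}$, where $F$ is monotone, non-negative and $\sigma$-OSS, and $P$ is a downward-closed polytope. A continuous greedy process started away from the origin attains the ratio
\begin{equation}\label{eq:gss}
\max_{0\le\alpha<1}\ 1-\exp\Big(-(1-\alpha)\big(\tfrac{\alpha}{1+\alpha}\big)^{2\sigma}\Big).
\end{equation}
Turning that process into a polytime algorithm requires further assumptions on $F$. For matroid polytopes, Pedramfar and Aggarwal \cite{PA} recently improved the ratio to
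\begin{equation}\label{eq:pa}
1-\exp\Big(-\frac{1}{(2\sigma+1)\,4^{\sigma}}\Big).
\end{equation}
Both bounds are $O(4^{-\sigma}/\sigma)$, whereas the hardness result of \cite{GSS} only excludes ratios above the order of $1/\sigma$. The correct dependence on $\sigma$ is left open in \cite{GSS}.

In this paper we close the gap. The exponential dependence turns out to be necessary, and the best possible ratio is an explicit function of $\sigma$.

The function arises as follows. Suppose that $\nm x=t\nm{x^*}$, where $x^*$ is an optimal solution. Integrating \eqref{eq:oss} exactly along the segment from $x$ to $x\vee x^*$ shows that the derivative at $x$ in direction $x^*$ is at least $\lambda(t)(\OPT-F(x))$, where
\begin{equation}\label{eq:lambda}
\lambda(t)=\left(\int_0^1(1+\tau/t)^{2\sigma}d\tau\right)^{-1}
=\frac{(2\sigma+1)\,t^{2\sigma}}{(1+t)^{2\sigma+1}-t^{2\sigma+1}}\qquad(t>0).
\end{equation}
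A process that enjoys this rate at every scale $t\in(0,1]$ collects the fraction
\[
\rho(\sigma)=1-\exp\Big(-\int_0^1\lambda(t)\,dt\Big)
\]
of the optimum. We give an algorithm that does so over any polytime separable downward-closed polytope. We then construct a $\sigma$-OSS function on which the rate is tight at all scales at once, and hide its optimum from every algorithm that makes subexponentially many queries.

\section{Our Results}\label{sec:results}

We treat the fractional problem in Section~\ref{sec:frac}, matroid constraints in Section~\ref{sec:matroid}, and hardness in Section~\ref{sec:hard}. All objectives are monotone and non-negative.

\textbf{Fractional approximation.} Theorem~\ref{thm:main} gives a deterministic $(1-\epsilon)\rho(\sigma)$-approximation in time polynomial in $n$, $\sigma$ and $1/\epsilon$. It uses values and gradients of $F$ and assumes nothing beyond \eqref{eq:oss}. For every $\sigma>0$ the ratio $\rho(\sigma)$ is strictly larger than \eqref{eq:gss} and \eqref{eq:pa}, and it always lies between $\frac12 4^{-\sigma}$ and $4^{-\sigma}$ (Proposition~\ref{prop:est}). Table~\ref{tab} lists some values.

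\begin{table}[ht]
\centering
\begin{tabular}{lccccc}
\toprule
 & $\sigma=0$ & $\sigma=1/2$ & $\sigma=1$ & $\sigma=2$ & $\sigma\to\infty$\\
\midrule
Ratio \eqref{eq:gss} of \cite{GSS} & 0.632 & 0.158 & 0.055 & 0.009 & $O(4^{-\sigma}/\sigma)$\\
Ratio \eqref{eq:pa} of \cite{PA} & 0.632 & 0.221 & 0.080 & 0.012 & $O(4^{-\sigma}/\sigma)$\\
The threshold $\rho(\sigma)$ & 0.632 & 0.363 & 0.197 & 0.054 & $(1-o(1))\,4^{-\sigma}$\\
\bottomrule
\end{tabular}
\caption{Ratios for monotone $\sigma$-OSS functions, rounded. For example, $\rho(1/2)=1-\sqrt3/e$.}
\label{tab}
\end{table}

If the third-order partial derivatives of $F$ are non-positive, the same algorithm attains
\[
\rho_3(\sigma)=1-\frac1e\Big(1+\frac1\sigma\Big)^{\sigma}\ \ge\ \frac1{2\sigma+3},
\]
with $\rho_3(0)=1-1/e$ (Theorem~\ref{thm:third}). The bound in \cite{GSS} is $1-e^{-1/(4\sigma+2)}\ge1/(4\sigma+3)$.

\textbf{Matroid constraints.} Let $f$ be a set function whose multilinear extension is $\sigma$-OSS. Over a matroid of rank $r$, we attain $\rho(\sigma)$ up to a factor $(1-\epsilon)\frac{r-1}{r-1+4\sigma}$ (Theorem~\ref{thm:set}). For fixed $\sigma$ this yields a $(1-\epsilon)\rho(\sigma)$-approximation over every matroid.

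For $\sigma$-semi-metric diversity functions, an $\Omega(1/\sigma^{3/2})$-approximation is given in \cite{GSS}, where it is suggested that this order may be tight. Theorem~\ref{thm:div} shows that ordinary local search achieves $(1-\epsilon)/(2\sigma)$, even if a monotone submodular function is added to the objective. The proof is a short modification of an argument of Abbasi Zadeh and Ghadiri \cite{ZG}. The ratio is optimal: assuming the exponential time hypothesis (ETH), for fixed $\sigma\ge1$ and $\epsilon>0$ there is no polytime $1/(2\sigma-\epsilon)$-approximation, even under a cardinality constraint \cite{GSS}.

\textbf{Hardness.} Theorem~\ref{thm:hard} shows that, for all fixed $\sigma\ge0$ and $\epsilon>0$, a $(\rho(\sigma)+\epsilon)$-approximation needs $e^{\Omega(n)}$ queries. The bound is unconditional and applies to randomized algorithms. It covers the fractional problem, even when a query returns derivatives of all orders, and it covers the set function problem. So $\rho(\sigma)$ is the exact threshold for both.

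\section{Related Work}

We begin with the continuous problem. Our algorithm is guided by a weighted sum of the values $F(tx)$ in place of $F(x)$. Such \emph{non-oblivious} potentials were used for submodular functions by Filmus and Ward \cite{FW}, and for gradient ascent by Zhang et al.~\cite{Boost}. Pedramfar and Aggarwal \cite{PA} applied the idea to a class containing the OSS functions, and theirs is the closest earlier result. Lemma~\ref{lem:pot}(b) is a discretized inequality of the type they prove. They bound the derivative along the segment towards the optimum by its largest possible value, while we integrate it. For general polytopes their ratio depends on the geometry and can fall below \eqref{eq:gss}. We avoid this by working in slices of constant $\ell_1$-norm.

A preprint of Zhang et al.~\cite{ZCWXD} states the ratio $1-\exp(-(\frac{\alpha}{1+\alpha})^{2\sigma})-\epsilon$ for all $\alpha\in(0,1]$. Its proof takes $\alpha\to0$, and the statement cannot hold for $\alpha$ near $1$. At $\sigma=1/2$ and $\alpha=1$ it would give about $0.393$, while Theorem~\ref{thm:hard} excludes anything above $0.363$. For this reason it is not listed in Table~\ref{tab}.

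Turning to discrete problems, local search gives a $1/2$-approximation for metric diversity over a matroid \cite{AMT,BLY}, and a PTAS for distances of negative type \cite{CEZ}. For $\sigma$-semi-metrics, \cite{ZG} obtains $1/(2\sigma)$ under a cardinality constraint and $1/(2\sigma^2)$ under a matroid constraint. Set functions with a $\sigma$-OSS extension belong to the class of $2\sigma$-meta-submodular functions, for which \cite{Meta} gives the ratio $\Omega(\sigma^{-2}2^{-8\sigma})$.

Our lower bound hides a set on which the function behaves differently, as is usual for submodular functions \cite{NW,MSV,V13}. The new ingredients are the hard function and the proof that it is one-sided smooth.

\section{Fractional Approximation}\label{sec:frac}

We first prove the bound on the rate of progress. We then build a potential from it, and show that gradient steps on the potential reach a good point.

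\subsection{Notation}

Throughout the paper,
\[
p=2\sigma,\qquad q=2\sigma+1 .
\]
We write $e_i$ for the standard basis vectors, $\one_S$ for the characteristic vector of $S\subseteq[n]$, and $x\vee y$ for the coordinate-wise maximum. The first and second partial derivatives of $F$ are $\nabla_iF$ and $\nabla_{ij}F$. In this section $F:[0,1]^n\to\R_{\ge0}$ is monotone and $\sigma$-OSS.

The algorithm is given $\sigma$ and exact oracles for $F$ and $\nabla F$. Operations on reals, including powers, have unit cost. The polytope $P\subseteq[0,1]^n$ is rational, downward-closed and polytime separable. We use $P$ only to solve linear programs and to compute projections, after adding at most $n+1$ linear constraints. Both tasks take polynomial time with the ellipsoid method \cite{GLS}. We leave the dependence on the encoding length of $P$ implicit.

\subsection{The Rate of Progress at Every Scale}

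Part (a) of the next lemma is Lemma~1 of \cite{GSS}.

\begin{lemma}\label{lem:ray}
Let $x\in[0,1]^n\setminus\{0\}$.
\begin{enumerate}
\item[(a)] For $u\ge0$, the function $\tau\mapsto u^T\nabla F(x+\tau u)/\nm{x+\tau u}^{p}$ is non-increasing for $\tau\ge0$, as long as $x+\tau u\in[0,1]^n$.
\item[(b)] For $0\le t'<t\le1$,
\[
F(tx)-F(t'x)\ge\frac{t^q-(t')^q}{q\,t^p}\,x^T\nabla F(tx)
\qquad\text{and}\qquad F(tx)\ge t^qF(x).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
With $z=x+\tau u$, the derivative of the function in (a) is
\[
\nm z^{-p}\Big(u^T\nabla^2F(z)u-p\,\frac{\nm u}{\nm z}\,u^T\nabla F(z)\Big)\le0 .
\]
For (b), let $h(t)=F(tx)$. By (a), $h'(t)/t^p$ is non-increasing on $(0,1]$. The function $v\mapsto h(v^{1/q})$ has derivative $h'(t)/(qt^p)$ at $v=t^q$, so it is concave on $[0,1]$. The first claim is its tangent inequality at $t^q$. The second follows from concavity and $h(0)\ge0$.
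\end{proof}

\begin{definition}
A non-decreasing function $\mu:(0,1]\to(0,1]$ is a \emph{rate} for $F$ if
\begin{equation}\label{eq:rate}
y^T\nabla F(tx)\ge\mu(t)\big(F(y)-F(tx)\big)
\end{equation}
for all $t\in(0,1]$ and all $x,y\in[0,1]^n$ with $x\ne0$ and $\nm y\le\nm x$. We put $\rho_\mu=1-\exp(-\int_0^1\mu(t)\,dt)$.
\end{definition}

\begin{lemma}\label{lem:rate}
The function $\lambda$ in \eqref{eq:lambda} is a rate for $F$. If the third-order partial derivatives of $F$ are non-positive, then $t\mapsto t/(t+\sigma)$ is also a rate.
\end{lemma}

\begin{proof}
Both functions are non-decreasing with values in $(0,1]$; for $\lambda$ this is clear from the integral in \eqref{eq:lambda}. Let $z=tx$ and $u=(y\vee z)-z$. Then $0\le u\le y$ and $\nm u/\nm z\le1/t$. By monotonicity and Lemma~\ref{lem:ray}(a),
\[
F(y)-F(z)\le\int_0^1u^T\nabla F(z+\tau u)\,d\tau
\le u^T\nabla F(z)\int_0^1(1+\tau/t)^p\,d\tau
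\le\frac{y^T\nabla F(z)}{\lambda(t)} .
\]
Under the third-order condition, Taylor's theorem and \eqref{eq:oss} give
\[
F(y)-F(z)\le u^T\nabla F(z)+\tfrac12u^T\nabla^2F(z)u\le(1+\sigma/t)\,y^T\nabla F(z).\qedhere
\]
\end{proof}

The values of $\rho_\mu$ for these two rates are $\rho(\sigma)$ and $\rho_3(\sigma)$, respectively.

\subsection{A Non-Oblivious Potential}

Fix a rate $\mu$ and $\delta\in(0,1)$. Let $N=\lceil9q^2/\delta^2\rceil$ and $t_\ell=\ell/N$. For $1\le\ell\le N$ define
\[
\Delta_\ell=\frac{t_\ell^q-t_{\ell-1}^q}{q\,t_\ell^p},\qquad
\beta_\ell=\Delta_\ell\,\mu(t_\ell),\qquad
w_\ell=\prod_{j=\ell}^N\frac1{1+\beta_j},
\]
and let $w_{N+1}=1$. The potential and its gradient are
\[
\Psi(x)=\sum_{\ell=1}^N\frac{w_\ell\Delta_\ell}{t_\ell}\,F(t_\ell x),\qquad
\nabla\Psi(x)=\sum_{\ell=1}^Nw_\ell\Delta_\ell\,\nabla F(t_\ell x).
\]
The step lengths $\Delta_\ell$ are chosen to match Lemma~\ref{lem:ray}(b). This is what makes a Lipschitz assumption unnecessary.

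\begin{lemma}\label{lem:pot}
Let $x,y\in[0,1]^n$ with $x\ne0$ and $\nm y\le\nm x$. Then
\begin{enumerate}
\item[(a)] $\nabla\Psi(x)\ge0$ and $x^T\nabla\Psi(x)\le F(x)$;
\item[(b)] $(y-x)^T\nabla\Psi(x)\ge(1-\delta)\rho_\mu F(y)-F(x)$;
\item[(c)] $F(x)/(2qN)\le\Psi(x)\le NF(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Monotonicity gives $\nabla\Psi\ge0$. Let $h_\ell=F(t_\ell x)$. By Lemma~\ref{lem:ray}(b),
\begin{equation}\label{eq:gx}
x^T\nabla\Psi(x)\le\sum_{\ell=1}^Nw_\ell(h_\ell-h_{\ell-1}).
\end{equation}
Since $w_\ell\le1$ and $0\le h_0\le\dots\le h_N=F(x)$, this proves (a).

By \eqref{eq:rate} and the identity $w_\ell\beta_\ell=w_{\ell+1}-w_\ell$,
\[
y^T\nabla\Psi(x)\ge\sum_{\ell=1}^N(w_{\ell+1}-w_\ell)\big(F(y)-h_\ell\big).
\]
Subtracting \eqref{eq:gx} leaves a telescoping sum:
\[
(y-x)^T\nabla\Psi(x)\ge(1-w_1)F(y)-\sum_{\ell=1}^N(w_{\ell+1}h_\ell-w_\ell h_{\ell-1})
=(1-w_1)F(y)-F(x)+w_1h_0 .
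\]
For (b) it remains to show $1-w_1\ge(1-\delta)\rho_\mu$. We have $\Delta_\ell=\int_{t_{\ell-1}}^{t_\ell}(t/t_\ell)^p\,dt$, so Bernoulli's inequality gives
\[
\frac1N\Big(1-\frac q\ell\Big)\le\frac1N\Big(1-\frac1\ell\Big)^q\le\Delta_\ell\le\frac1N .
\]
The sequences $1-q/\ell$ and $\mu(t_\ell)$ are both non-decreasing. Chebyshev's sum inequality and $\sum_{\ell\le N}1/\ell\le2\sqrt N$ then give
\[
\sum_{\ell=1}^N\beta_\ell\ge\Big(1-\frac{2q}{\sqrt N}\Big)\frac1N\sum_{\ell=1}^N\mu(t_\ell)
\ge\Big(1-\frac{2q}{\sqrt N}\Big)\int_0^1\mu .
\]
Also $\beta_\ell\le1/N$, so $\ln(1+\beta_\ell)\ge(1-1/N)\beta_\ell$. Hence $-\ln w_1\ge(1-3q/\sqrt N)\int_0^1\mu\ge(1-\delta)\int_0^1\mu$. The claim follows from the concavity of $v\mapsto1-e^{-v}$.

For (c), every coefficient $w_\ell\Delta_\ell/t_\ell$ is at most $1$. The last one is at least $1/(2qN)$, because $w_N\ge1/2$ and $\Delta_N=(1-(1-1/N)^q)/q\ge1/(qN)$.
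\end{proof}

\subsection{Sliced Gradient Ascent}

Lemma~\ref{lem:pot}(b) applies only when the current point has at least the norm of the target. We therefore guess that norm and keep it fixed. We also keep every coordinate away from zero, so that Lemma~\ref{lem:pot}(a) bounds the gradient.

Let $m_i=\max\{x_i:x\in P\}$. We delete the coordinates with $m_i=0$. As $P$ is downward-closed, it contains each $m_ie_i$, and hence their average $c=m/n$. Define the slices
\[
P_R=\{x\in P:\ x\ge\delta c,\ \nm x=R\}.
\]
We measure distances by $\|z\|_m=(\sum_iz_i^2/m_i^2)^{1/2}$, whose dual norm is $\|g\|_*=(\sum_im_i^2g_i^2)^{1/2}$. In this norm $P$ has diameter at most $\sqrt n$. Put $\gamma=\delta^2/n$. We write $\Pi_R(z)$ for any point of $P_R$ within distance $\gamma^2/(4\sqrt n)$ of the projection of $z$ onto $P_R$.

\begin{algorithm}[ht]
\textbf{Input:} $F$, $P$, a rate $\mu$ for $F$, and $\epsilon\in(0,1)$\;
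$\delta\leftarrow\epsilon/(4q)$\;
\For{$R\in\{j\delta\nm c:\ 1\le j\le\lceil n/\delta\rceil\}$ with $P_R\ne\emptyset$}{
  $x\leftarrow$ any point of $P_R$\;
  \For{$\lceil2n/\gamma^2\rceil$ steps}{
    $g\leftarrow\nabla\Psi(x)$\;
    \lIf{$g\ne0$}{$x\leftarrow\Pi_R\big(x+\gamma\,\mathrm{diag}(m)^2g/\|g\|_*\big)$}
  }
}
\Return the visited point with the largest value of $F$\;
\caption{Sliced Gradient Ascent}\label{alg}
\end{algorithm}

\begin{theorem}\label{thm:main}
Let $F:[0,1]^n\to\R_{\ge0}$ be monotone and $\sigma$-OSS, let $P\subseteq[0,1]^n$ be a polytime separable downward-closed polytope, and let $\epsilon\in(0,1)$. With $\mu=\lambda$, Algorithm~\ref{alg} runs in time polynomial in $n$, $\sigma$ and $1/\epsilon$, and returns $x\in P$ with
\[
F(x)\ge(1-\epsilon)\,\rho(\sigma)\cdot\OPT,\qquad\text{where }\OPT=\max\{F(z):z\in P\}.
\]
\end{theorem}

\begin{proof}
We prove the bound $(1-\epsilon)\rho_\mu\OPT$ for any rate $\mu$. There are $O(n^4/\delta^5)$ steps, each using $N$ gradients of $F$ and one projection, so the running time is polynomial.

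We first find a good slice. Let $x^*$ be optimal. For $\delta'\in[\delta,2\delta]$, the point $y=(1-2\delta)x^*+\delta'c$ lies in $P$ and satisfies $y\ge\delta c$. As $\delta'$ varies, $\nm y$ sweeps an interval of length $\delta\nm c$ inside $[\delta\nm c,\,n\nm c]$. So we can choose $\delta'$ with $y\in P_R$ for some $R$ tried by the algorithm. By monotonicity and Lemma~\ref{lem:ray}(b),
\[
F(y)\ge(1-2\delta)^q\,\OPT\ge(1-2q\delta)\,\OPT .
\]

Call $x\in P_R$ \emph{bad} if $(1+\delta)F(x)<(1-\delta)\rho_\mu F(y)$. Let $x$ be bad and $g=\nabla\Psi(x)$. Parts (b) and (a) of Lemma~\ref{lem:pot}, together with $x\ge\delta c$, give
\[
(y-x)^Tg>\delta F(x)\ge\delta\,x^Tg\ge\frac{\delta^2}{n}\sum_im_ig_i\ge\gamma\|g\|_* .
\]
In particular $g\ne0$. The point $z=x+\gamma\,\mathrm{diag}(m)^2g/\|g\|_*$ satisfies
\[
\|z-y\|_m^2=\|x-y\|_m^2-2\gamma\,\frac{(y-x)^Tg}{\|g\|_*}+\gamma^2<\|x-y\|_m^2-\gamma^2 .
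\]
Exact projection onto $P_R$ does not increase the distance to $y$. The error allowed in $\Pi_R$ adds at most $2\sqrt n\cdot\gamma^2/(4\sqrt n)=\gamma^2/2$ to its square. Thus every step from a bad point decreases $\|x-y\|_m^2$ by more than $\gamma^2/2$. This quantity starts at no more than $n$, so some visited point $x$ is not bad. For that point,
\[
F(x)\ge\frac{(1-\delta)(1-2q\delta)}{1+\delta}\,\rho_\mu\OPT\ge(1-4q\delta)\,\rho_\mu\OPT=(1-\epsilon)\rho_\mu\OPT .\qedhere
\]
\end{proof}

Applying this proof to the second rate in Lemma~\ref{lem:rate} gives the next result.

\begin{theorem}\label{thm:third}
In the setting of Theorem~\ref{thm:main}, suppose that the third-order partial derivatives of $F$ are non-positive. With $\mu(t)=t/(t+\sigma)$, Algorithm~\ref{alg} returns $x\in P$ with $F(x)\ge(1-\epsilon)\rho_3(\sigma)\OPT$.
\end{theorem}

\section{Matroid Constraints}\label{sec:matroid}

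Let $\mathcal M$ be a matroid of rank $r$ on $[n]$, given by an independence oracle. Let $f$ be a monotone, non-negative set function, given by a value oracle, and let $O$ be a base that maximizes $f$. Both algorithms in this section move between bases, so no rounding is needed. We use Brualdi's exchange lemma \cite{Bru}: for every base $S$ there is a bijection $\pi:S\to O$, equal to the identity on $S\cap O$, such that $S-i+\pi(i)$ is a base for all $i\in S$.

\subsection{One-Sided Smooth Set Functions}

\begin{theorem}\label{thm:set}
Suppose that the multilinear extension $F$ of $f$ is $\sigma$-OSS, and let $r\ge2$ and $\epsilon\in(0,1)$. A randomized algorithm, running in time polynomial in $n$, $\sigma$ and $1/\epsilon$, finds with high probability a base $S$ with
\[
f(S)\ge(1-\epsilon)\,\frac{r-1}{r-1+4\sigma}\,\rho(\sigma)\,f(O).
\]
If the third-order partial derivatives of $F$ are non-positive, then $\rho(\sigma)$ may be replaced by $\rho_3(\sigma)$.
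\end{theorem}

Build $\Psi$ from $F$, from the appropriate rate $\mu$, and from $\delta=\epsilon/2$. Write $\Psi(S)$ for $\Psi(\one_S)$, and let $\theta=\delta/(rN)$. Call a base $S$ \emph{stable} if $\Psi(S-i+j)\le(1+\theta)\Psi(S)$ for every base of the form $S-i+j$. Local search with sampling finds a stable base in polynomial time; see Appendix~\ref{app:ls}.

Taking $u=e_i+e_j$ in \eqref{eq:oss} shows, as noted in \cite{Meta}, that a multilinear $\sigma$-OSS function satisfies
\begin{equation}\label{eq:pair}
\nabla_{ij}F(x)\le\frac{2\sigma}{\nm x}\big(\nabla_iF(x)+\nabla_jF(x)\big)\qquad(i\ne j,\ x\ne0).
\end{equation}
Each function $x\mapsto F(t_\ell x)$ is multilinear and $\sigma$-OSS, and both properties survive non-negative combinations. Hence \eqref{eq:pair} also holds for $\Psi$.

\begin{proof}[Proof of Theorem~\ref{thm:set}]
Let $S$ be stable, $g=\nabla\Psi(\one_S)$ and $\kappa=2\sigma/(r-1)$. Fix $i\in S\setminus O$, and let $j=\pi(i)$ and $g'=\nabla\Psi(\one_{S-i})$. Multilinearity gives
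\[
g'_i=g_i,\qquad g_j=g'_j+\nabla_{ij}\Psi(\one_{S-i}),\qquad\Psi(S-i+j)-\Psi(S)=g'_j-g_i .
\]
By \eqref{eq:pair} at $\one_{S-i}$ and then by stability,
\[
g_j\le(1+\kappa)g'_j+\kappa g_i\le(1+2\kappa)g_i+(1+\kappa)\theta\,\Psi(S).
\]
Sum over $i\in S\setminus O$ and use parts (a) and (c) of Lemma~\ref{lem:pot}:
\[
(\one_O-\one_S)^Tg\le2\kappa\,\one_S^Tg+(1+\kappa)r\theta\,\Psi(S)\le\big(2\kappa+(1+\kappa)\delta\big)f(S).
\]
All bases have the same size, so Lemma~\ref{lem:pot}(b) applies. It yields $(1-\delta)\rho_\mu f(O)\le(1+2\kappa)(1+\delta)f(S)$, and the theorem follows.
\end{proof}

\begin{corollary}\label{cor:set}
Fix $\sigma\ge0$ and $\epsilon>0$. Maximizing a monotone, non-negative set function with a $\sigma$-OSS multilinear extension over a matroid admits a randomized polytime $(1-\epsilon)\rho(\sigma)$-approximation.
\end{corollary}

\begin{proof}
If $r>1+8\sigma/\epsilon$, apply Theorem~\ref{thm:set} with $\epsilon/2$. Otherwise $r$ is bounded by a constant, and we enumerate all bases.
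\end{proof}

\subsection{Semi-Metric Diversity}

For diversity functions there is no loss at small rank, and $f$ itself can serve as the potential.

\begin{theorem}\label{thm:div}
Let $f=g+d$, where $g$ is monotone, non-negative and submodular, and $d$ is the diversity function of a $\sigma$-semi-metric $A$ with $\sigma\ge1$. For $\epsilon\in(0,1)$, a deterministic algorithm running in time polynomial in $n$ and $1/\epsilon$ finds a base $S$ with $f(S)\ge\frac{1-\epsilon}{2\sigma}f(O)$.
\end{theorem}

The proof sums the triangle inequality over triples, as in \cite{BLY} and \cite[Lemma 4]{ZG}. In \cite{ZG} the triples are drawn from the symmetric difference of $S$ and $O$, and a second factor $\sigma$ is lost when $|S\setminus O|=2$. Our only change is to let the common elements take part in the count.

\begin{proof}
If $r\le2$ we enumerate, so assume $r\ge3$. Start from a base that contains an independent pair of largest value. Perform single swaps as long as one of them increases $f$ by a factor greater than $1+2\epsilon/r$. Every $g(\{o\})$ and every $A(o,o')$ with $o,o'\in O$ is at most the value of the starting pair. By subadditivity of $g$, the starting base therefore has value at least $f(O)/r^2$. So there are $O(\epsilon^{-1}r\log r)$ swaps.

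Let $S=\{s_1,\dots,s_r\}$ be the final base, $o_i=\pi(s_i)$ and $S_i=S-s_i+o_i$. For distinct indices $i,j,k$ we have $A(o_i,o_j)\le\sigma(A(o_i,s_k)+A(o_j,s_k))$. Sum this over all unordered pairs $\{i,j\}$ and all $k\notin\{i,j\}$. Each term $A(o_i,o_j)$ occurs $r-2$ times, and so does each term $A(o_i,s_k)$ with $i\ne k$. Hence $d(O)\le\sigma\sum_i\sum_{k\ne i}A(o_i,s_k)$, and
\[
\sum_{i=1}^r\big(d(S_i)-d(S)\big)=\sum_{i=1}^r\sum_{k\ne i}\big(A(o_i,s_k)-A(s_i,s_k)\big)\ge\frac{d(O)}\sigma-2d(S).
\]
For the submodular part,
\[
g(S_i)-g(S)\ge\big(g(S+o_i)-g(S)\big)-\big(g(S)-g(S-s_i)\big).
\]
This follows from submodularity if $o_i\notin S$, and from monotonicity if $o_i=s_i$. Summed over $i$, the first bracket is at least $g(S\cup O)-g(S)\ge g(O)-g(S)$, and the second is at most $g(S)-g(\emptyset)\le g(S)$. Adding the two parts and using the stopping rule,
\[
2\epsilon f(S)\ge\sum_{i=1}^r\big(f(S_i)-f(S)\big)\ge g(O)+\frac{d(O)}{\sigma}-2f(S)\ge\frac{f(O)}\sigma-2f(S).\qedhere
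\]
\end{proof}

\section{Hardness}\label{sec:hard}

We now show that Theorem~\ref{thm:main} and Corollary~\ref{cor:set} are best possible.

\begin{theorem}\label{thm:hard}
Fix $\sigma\ge0$ and $\epsilon>0$. For each of the following problems, a randomized algorithm that always achieves expected value at least $(\rho(\sigma)+\epsilon)\OPT$ must make $e^{\Omega(n)}$ queries in the worst case.
\begin{enumerate}
\item Maximize a monotone $\sigma$-OSS function $F\in\mathbf C^\infty$ with $F(0)=0$ over $\{x\in[0,1]^n:\nm x\le k\}$. A query is any point of $[0,1]^n$, and it returns the value and all derivatives of $F$ there.
\item Maximize a monotone set function $f$ with $f(\emptyset)=0$ and a $\sigma$-OSS multilinear extension, subject to $|S|\le k$, using value queries.
\end{enumerate}
\end{theorem}

The hard functions depend on a hidden set $O$ of size $k$ through the two quantities
\begin{equation}\label{eq:ab}
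a=\frac1k\sum_{i\in O}x_i,\qquad b=\frac1k\sum_{i\notin O}x_i .
\end{equation}
We always write $s=a+b$. Let $D(b)=(b+1)^q-b^q$ and $\Lambda(b)=\int_0^b\lambda(t)\,dt$. The construction starts from
\begin{equation}\label{eq:H}
H(a,b)=1-e^{-\Lambda(b)}\,\frac{(b+1)^q-(a+b)^q}{D(b)} .
\end{equation}
This function has $H(1,0)=1$ and $H(0,1)=\rho(\sigma)$. In the direction of $a$ it is as convex as \eqref{eq:oss} permits. Yet its two partial derivatives agree at $a=0$, so the hidden direction looks no better than any other. For $\sigma=0$ it is the familiar function $1-(1-a)e^{-b}$.

In Appendix~\ref{app:hard} we show that $H$ is one-sided smooth and modify it to obtain the following.

\begin{lemma}\label{lem:phi}
Let $0<\eta<1/(8q)$. There are a number $s_0\ge1$ and a $\mathbf C^\infty$ function $\phi$ on a neighbourhood of $[0,1]\times[0,\infty)$, with $\phi(0,0)=0$, such that the following hold on $[0,1]\times[0,\infty)$ for all $i,j\in\{1,2\}$:
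\begin{enumerate}
\item[(i)] $\partial_i\phi\ge\eta$;
\item[(ii)] $(s+\eta)\,\partial_i\partial_j\phi\le p\,(\partial_i\phi-\eta)$;
\item[(iii)] $\phi(a,b)=\phi(0,s)$ whenever $a\le\eta$ or $s\ge s_0$;
\item[(iv)] $\phi(0,1)\le\rho(\sigma)+4\eta$ and $\phi(1,0)\ge1-4q\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
By (iv) we can fix $\eta$ so that $\phi(0,1)/\phi(1,0)\le\rho(\sigma)+\epsilon/2$. Let $C=\lceil2s_0/\eta\rceil$ and $k=\lfloor n/C\rfloor$, so that $C\le n/k\le2C$ for large $n$. For $O\subseteq[n]$ of size $k$, define $F_O(x)=\phi(a,b)$ with $a,b$ as in \eqref{eq:ab}. Define also $f_O(S)=F_O(\one_S)$. In both problems $\OPT\ge\phi(1,0)$.

\emph{The instances are one-sided smooth.} By (i) and (ii), $F_O$ and $f_O$ are monotone, and
\begin{equation}\label{eq:entry}
\nm x\,\nabla_{ij}F_O(x)\le p\,\big(\nabla_iF_O(x)-\eta/k\big)\qquad\text{for all }i,j\in[n].
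\end{equation}
Dropping the term $\eta/k$, multiplying by $u_iu_j$ and summing over $i,j$ gives \eqref{eq:oss} for $F_O$.

Let $\bar F$ be the multilinear extension of $f_O$. By the same summation, it suffices to prove
\begin{equation}\label{eq:entry2}
\nm x\,\nabla_{ij}\bar F(x)\le p\,\nabla_i\bar F(x)\qquad\text{for all }i,j\in[n].
\end{equation}
For $i=j$ the left side is zero, so let $i\ne j$. Let $T$ be the random set with marginals $x$. Then
\begin{align*}
\nabla_i\bar F(x)&=\E\big[f_O(T+i)-f_O(T-i)\big],\\
\nabla_{ij}\bar F(x)&=\E\big[f_O(T+i+j)-f_O(T+i-j)-f_O(T-i+j)+f_O(T-i-j)\big].
\end{align*}
By the fundamental theorem of calculus, these differences are averages of $\nabla_iF_O$ and $\nabla_{ij}F_O$, respectively, over points of the cube that differ from $\one_T$ in at most two coordinates. If $p=0$, then (ii) gives $\nabla_{ij}F_O\le0$ everywhere, and \eqref{eq:entry2} follows.

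Suppose $p>0$. The quantities \eqref{eq:ab} at $\one_T$ have means equal to their values at $x$, and variances at most $n/(4k^2)=O(1/k)$. The first and second derivatives of $\phi$ are Lipschitz on $[0,1]\times[0,2C]$. Therefore
\[
k\,\nabla_i\bar F(x)=k\,\nabla_iF_O(x)+O(k^{-1/2}),\qquad
k^2\,\nabla_{ij}\bar F(x)=k^2\,\nabla_{ij}F_O(x)+O(k^{-1/2}),
\]
with constants depending only on $\sigma$ and $\eta$. As $\nm x\le2Ck$, inequality \eqref{eq:entry} gives
\[
k\big(p\,\nabla_i\bar F(x)-\nm x\nabla_{ij}\bar F(x)\big)\ge p\eta-O(k^{-1/2}).
\]
This is positive for large $n$, which proves \eqref{eq:entry2}.

\emph{The set $O$ stays hidden.} Let $F_0(x)=\phi(0,\nm x/k)$. Call $x$ \emph{revealing} if $s\le s_0$ and $a\ge\eta$. By (iii), if $x$ is not revealing then $F_O=F_0$ on a neighbourhood of $x$ in the cube. So the two functions give the same answer to the query $x$.

Choose $O$ uniformly at random. For a fixed $x$ with $s\le s_0$ we have $\E[a]=\nm x/n\le\eta/2$. Moreover, $a$ is the mean of $k$ samples drawn without replacement from the numbers $x_1,\dots,x_n\in[0,1]$. By Hoeffding's inequality \cite{Hoe}, $x$ is revealing with probability at most $e^{-\eta^2k/2}$.

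Take an algorithm that makes at most $Q$ queries, and fix its random bits. Run it with answers from $F_0$, stopping it if it attempts more than $Q$ queries, and count its output as one further query. These points do not depend on $O$. With probability at least $1-(Q+1)e^{-\eta^2k/2}$, none of them is revealing. In that case the run on $F_O$ is identical, and its feasible output $x$ has value $F_0(x)\le\phi(0,1)$. Averaging over the random bits, there is a set $O$ on which the expected ratio is at most
\[
\rho(\sigma)+\epsilon/2+(Q+1)e^{-\eta^2k/2}.
\]
Hence $Q+1\ge\frac\epsilon2e^{\eta^2k/2}$. The same argument applies to $f_O$, with queries restricted to vertices of the cube.
\end{proof}

All the instances for a given $n$ have the same optimal value. Also, by Lemma~\ref{lem:phi}, the gradients of $F_O$ are Lipschitz and strictly positive. So neither knowing $\OPT$ nor assuming this kind of regularity allows a better ratio.

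\section{Conclusion}

The approximability of monotone $\sigma$-OSS maximization in the oracle model is now known for every $\sigma$. Three questions remain. First, we do not know the exact threshold under the third-order condition. For set functions and fixed $\sigma\ge1$, our algorithm comes arbitrarily close to $\rho_3(\sigma)\ge1/(2\sigma+3)$, while the hardness of diversity maximization gives the upper bound $1/(2\sigma)$. Second, Corollary~\ref{cor:set} enumerates bases when the rank is small, and it would be good to have a running time polynomial in $\sigma$. Third, one may ask whether $\rho(\sigma)$ is also the threshold for explicitly given functions.

\begin{thebibliography}{99}\small
\bibitem{ZG} S.~Abbasi Zadeh and M.~Ghadiri. Max-sum diversification, monotone submodular functions and semi-metric spaces. arXiv:1511.02402, 2015.
\bibitem{AMT} Z.~Abbassi, V.~Mirrokni and M.~Thakur. Diversity maximization under matroid constraints. KDD, 2013.
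\bibitem{BLY} A.~Borodin, H.~C.~Lee and Y.~Ye. Max-sum diversification, monotone submodular functions and dynamic updates. PODS, 2012.
\bibitem{Bru} R.~A.~Brualdi. Comments on bases in dependence structures. \emph{Bull. Austral. Math. Soc.} 1, 1969.
\bibitem{CCPV} G.~C\u{a}linescu, C.~Chekuri, M.~P\'al and J.~Vondr\'ak. Maximizing a monotone submodular function subject to a matroid constraint. \emph{SIAM J. Comput.} 40(6), 2011.
\bibitem{CEZ} A.~Cevallos, F.~Eisenbrand and R.~Zenklusen. Local search for max-sum diversification. SODA, 2017.
\bibitem{FW} Y.~Filmus and J.~Ward. Monotone submodular maximization over a matroid via non-oblivious local search. \emph{SIAM J. Comput.} 43(2), 2014.
\bibitem{GSS} M.~Ghadiri, R.~Santiago and B.~Shepherd. Beyond submodular maximization via one-sided smoothness. SODA, 2021, and \emph{Math. Program.}, 2025. Our references are to arXiv:1904.09216.
\bibitem{Meta} M.~Ghadiri, R.~Santiago and B.~Shepherd. A parameterized family of meta-submodular functions. arXiv:2006.13754, 2020.
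\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem{Hoe} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58, 1963.
\bibitem{MSV} V.~Mirrokni, M.~Schapira and J.~Vondr\'ak. Tight information-theoretic lower bounds for welfare maximization in combinatorial auctions. EC, 2008.
\bibitem{NW} G.~L.~Nemhauser and L.~A.~Wolsey. Best algorithms for approximating the maximum of a submodular set function. \emph{Math. Oper. Res.} 3(3), 1978.
\bibitem{PA} M.~Pedramfar and V.~Aggarwal. $\gamma$-weakly $\theta$-up-concavity: a unified framework for non-convex optimization beyond DR-submodular and OSS functions. arXiv:2602.13506, 2026.
\bibitem{V08} J.~Vondr\'ak. Optimal approximation for the submodular welfare problem in the value oracle model. STOC, 2008.
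\bibitem{V13} J.~Vondr\'ak. Symmetry and approximability of submodular maximization problems. \emph{SIAM J. Comput.} 42(1), 2013.
\bibitem{ZCWXD} H.~Zhang, Y.~Cheng, C.~Wu, D.~Xu and D.~Du. Parallel algorithms for maximizing monotone one-sided $\sigma$-smooth functions. arXiv:2206.05841, 2022.
\bibitem{Boost} Q.~Zhang, Z.~Deng, Z.~Chen, H.~Hu and Y.~Yang. Stochastic continuous submodular maximization: boosting via non-oblivious function. ICML, 2022.
\end{thebibliography}

\appendix

\section{Appendix: Estimates for the Ratios}\label{app:est}

\begin{proposition}\label{prop:est}
\leavevmode
\begin{enumerate}
\item[(a)] We have $\frac124^{-\sigma}\le\rho(\sigma)\le4^{-\sigma}$, and $4^\sigma\rho(\sigma)\to1$ as $\sigma\to\infty$.
\item[(b)] For $\sigma>0$, the ratio $\rho(\sigma)$ is strictly larger than \eqref{eq:gss} and \eqref{eq:pa}, both of which are $O(4^{-\sigma}/\sigma)$.
\item[(c)] We have $\rho_3(\sigma)\ge1/(2\sigma+3)$.
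\end{enumerate}
\end{proposition}

\begin{proof}
(a) The substitution $z=t/(1+t)$ gives
\[
\int_0^1\lambda(t)\,dt=\int_0^{1/2}\frac1{1-z}\cdot\frac{qz^p}{1-z^q}\,dz .
\]
The first factor lies in $[1,2]$, and the second integrates to $-\ln(1-2^{-q})$. Thus $2^{-q}\le\rho(\sigma)\le1-(1-2^{-q})^2\le2^{1-q}$. As $q\to\infty$, the mass of the second factor concentrates at $z=1/2$, where the first factor equals $2$. So the integral, and with it $\rho(\sigma)$, is asymptotic to $2^{1-q}=4^{-\sigma}$.

(b) For $p>0$ and $0<t\le1$, equation \eqref{eq:lambda} gives $\lambda(t)>(t/(1+t))^p\ge(t/2)^p$. Integrating the last bound over $[0,1]$ gives the exponent in \eqref{eq:pa}. Integrating the middle one over $[\alpha,1]$ gives at least the exponent in \eqref{eq:gss}. The order of \eqref{eq:pa} is clear. For \eqref{eq:gss}, use $\alpha/(1+\alpha)\le\frac12e^{-(1-\alpha)/2}$ and $ve^{-\sigma v}\le1/(e\sigma)$.

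(c) We have $\int_0^1\frac{t}{t+\sigma}\,dt=1-\sigma\ln(1+1/\sigma)$, and this integral is at least $\int_0^1\frac{t}{1+\sigma}\,dt=\frac1{2\sigma+2}$. Now use $1-e^{-v}\ge v/(1+v)$.
\end{proof}

\section{Appendix: Finding a Stable Base}\label{app:ls}

\begin{lemma}
In the setting of Theorem~\ref{thm:set}, a stable base can be found with high probability in time polynomial in $n$, $\sigma$ and $1/\epsilon$.
\end{lemma}

\begin{proof}
\emph{The starting base.} Let $T\ne\emptyset$, and let $i,j\notin T$ be distinct. Applying \eqref{eq:pair} at $\one_T$ and using $f(T)\ge0$ gives
\[
f(T+i+j)\le q\,\big(f(T+i)+f(T+j)\big).
\]
So from any set of size at least three we can remove an element and lose at most a factor $2q$. Let $S_0$ be a base containing an independent pair of largest value. Then $f(S_0)\ge(2q)^{2-r}f(O)$. If $f(S_0)=0$, then $f$ and $\Psi$ vanish on all bases and $S_0$ is stable. Otherwise, Lemma~\ref{lem:pot}(c) shows that $\Psi(S)\le(2q)^rN^2\,\Psi(S_0)$ for every base $S$.

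\emph{Estimating the potential.} For a base $S$, the value $F(t_\ell\one_S)$ is the expectation of $f$ on a random subset of $S$. Every sample therefore lies in $[0,f(S)]$. By Hoeffding's inequality, polynomially many samples estimate it within $\theta f(S)/(20qN^2)$, except with probability $2^{-n}$ divided by any fixed polynomial in the parameters. The $N$ coefficients of $\Psi$ are at most $1$, and $\Psi(S)\ge f(S)/(2qN)$. So we obtain $\Psi(S)$ within a factor $1\pm\theta/10$.

\emph{The search.} Starting from $S_0$, move to a base $S-i+j$ whenever its estimate exceeds that of $S$ by a factor greater than $1+\theta/2$. If the estimates are accurate, each move multiplies $\Psi$ by at least
\[
(1+\theta/2)\,\frac{1-\theta/10}{1+\theta/10}\ge1+\theta/5 .
\]
Hence there are $O(\theta^{-1}(r\log(2q)+\log N))$ moves, and we stop the search if this bound is exceeded. When no move is available, no swap multiplies $\Psi$ by more than
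\[
(1+\theta/2)\,\frac{1+\theta/10}{1-\theta/10}\le1+\theta ,
\]
so the base is stable. A union bound over the estimates completes the proof.
\end{proof}

\section{Appendix: The Hard Function}\label{app:hard}

Let $G(s)=1-e^{-\Lambda(s)}$. Since $\lambda$ is positive, non-decreasing and at most $1$, we have $0\le G'\le1$ and $G(s)\to1$ as $s\to\infty$. Also $G(0)=0$ and $G(1)=\rho(\sigma)$. On the convex set
\[
\Omega=\{(a,b):\ a\le1,\ b>0,\ a+b>0\},
\]
define $H$ by \eqref{eq:H} for $a\ge0$, and by $H(a,b)=G(a+b)$ for $a\le0$. The two formulas agree at $a=0$.

The next lemma says that the normalized partial derivatives of $H$ are monotone in each variable. Conditions of this kind appear in \cite[Lemma 2]{GSS} and in \cite{PA}. We need this strengthening of \eqref{eq:oss} because it carries over to the multilinear extension, whose Hessian has zero diagonal.

\begin{lemma}\label{lem:H}
The function $H$ is $\mathbf C^1$ on $\Omega$. Write $\partial_iH=qs^pM_i$ for $i=1,2$. Then $M_1\ge M_2\ge0$, and both $M_1$ and $M_2$ are non-increasing in $a$ and in $b$.
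\end{lemma}

\begin{proof}
Put
\[
K(b)=\frac{e^{-\Lambda(b)}}{D(b)},\qquad L(b)=\frac{K(b)\,(b+1)^p}{D(b)} .
\]
We have $\Lambda'(b)=qb^p/D(b)$ and $D'(b)=q((b+1)^p-b^p)$. Therefore $K'/K=-q(b+1)^p/D$, that is, $K'=-qL<0$.

For $a\le0$ both partial derivatives equal $G'(s)=qs^pK(s)$. So $M_1=M_2=K(s)$ there, which is positive and decreasing.

For $a\ge0$ we have $H=1-K(b)((b+1)^q-s^q)$. Thus $\partial_1H=qKs^p$. Using $K(b+1)^p=LD$,
\[
\partial_2H=qL\big((b+1)^q-s^q\big)-qK\big((b+1)^p-s^p\big)=qKs^p-qL\,(s^q-b^q).
\]
With $z=b/s\in(0,1]$, this reads
\[
M_1=K(b),\qquad M_2=K(b)-L(b)\,U,\qquad\text{where }U=\frac{s^q-b^q}{s^p}=s(1-z^q).
\]
At $a=0$ we have $U=0$, so these formulas match those for $a\le0$. Hence $H\in\mathbf C^1$, and the claims about $M_1$ follow, including $M_1\ge M_2$. Next,
\[
\partial_1U=1+pz^q\ge1,\qquad\partial_2U=1+pz^q-qz^p .
\]
So $M_2$ decreases in $a$. At $a=1$ the value of $U$ is $U_1=D/(b+1)^p=K/L$, and so $M_2=0$ there. Thus $M_2\ge0$.

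It remains to show that $\partial_2M_2\le0$ for $0<a\le1$. Let
\[
V=q+1+pz^q-qz^p .
\]
Then $\partial_2M_2=-qL-L'U-L\,\partial_2U=-LV-L'U$. Let $z_1=b/(b+1)$ and $V_1$ be the values of $z$ and $V$ at $a=1$. From the definition of $L$,
\[
-\frac{L'}{L}\,U_1=\Big(\frac{q(b+1)^p}{D}-\frac p{b+1}+\frac{D'}{D}\Big)\frac{D}{(b+1)^p}
=q-p(1-z_1^q)+q(1-z_1^p)=V_1 .
\]
Consequently
\[
\partial_2M_2=-L\,U\Big(\frac VU-\frac{V_1}{U_1}\Big),
\]
and it suffices to show that $V/U$ is non-increasing in $a$. We use the inequality
\[
qz^p(1-z)\le\int_z^1qv^p\,dv=1-z^q .
\]
It first gives $V=q+(1-z^q)-qz^p(1-z)\ge q$. Since $\partial_1z=-z/s$, we have $\partial_1V=pqz^p(1-z)/s$. The same inequality then gives
\[
U\,\partial_1V=pqz^p(1-z)(1-z^q)\le p\,(1-z^q)^2<q\le V\,\partial_1U .
\]
Hence $\partial_1(V/U)<0$, as required.
\end{proof}

We now shift, truncate and smooth $H$. The shift hides small values of $a$, and the truncation makes queries of large norm uninformative.

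\begin{proof}[Proof of Lemma~\ref{lem:phi}]
Let $\chi:\R\to\R$ be a concave, non-decreasing $\mathbf C^1$ function with $\chi(v)=v$ for $v\le1-2q\eta$, and with $\chi$ constant on $[1-q\eta,\infty)$. Note that $\chi(v)\le v$ everywhere. Let $\nu$ be a $\mathbf C^\infty$ probability density supported in $[\eta,2\eta]\times[3\eta,4\eta]$. Define
\[
\psi(a,b)=\iint\chi\big(H(a-\xi,\,b+\zeta)\big)\,\nu(\xi,\zeta)\,d\xi\,d\zeta,
\qquad
\phi(a,b)=\psi(a,b)-\psi(0,0)+\eta s .
\]
On the support of $\nu$ we have $\eta\le\zeta-\xi\le3\eta$. So for $(a,b)$ in a small neighbourhood of $[0,1]\times[0,\infty)$, the shifted points lie in the interior of $\Omega$. Being a convolution with $\nu$, the function $\psi$ is $\mathbf C^\infty$ on that neighbourhood.

\emph{Properties (i) and (ii).} With $H$ and $M_i$ evaluated at $(a-\xi,b+\zeta)$,
\[
\frac{\partial_i\psi(a,b)}{(s+\eta)^p}
=q\iint\chi'(H)\cdot M_i\cdot\Big(\frac{s+\zeta-\xi}{s+\eta}\Big)^p\,\nu(\xi,\zeta)\,d\xi\,d\zeta .
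\]
Each of the first three factors in the integrand is non-negative and non-increasing in $a$ and in $b$. For $\chi'(H)$ this holds because $\chi$ is concave and non-decreasing and $H$ is non-decreasing. For $M_i$ it is Lemma~\ref{lem:H}, and for the third factor it follows from $\zeta-\xi\ge\eta$. So the left side is non-negative and non-increasing in both variables. Differentiating it gives $(s+\eta)\,\partial_i\partial_j\psi\le p\,\partial_i\psi$. As $\partial_i\phi=\partial_i\psi+\eta$, this proves (i) and (ii).

\emph{Property (iii).} If $a\le\eta$, then $a-\xi\le0$. So $H(a-\xi,b+\zeta)=G(s+\zeta-\xi)$, which depends on $(a,b)$ only through $s$. Next, choose $s_0\ge1$ with $G(s_0)\ge1-q\eta$. Since $\partial_1H\ge\partial_2H$, moving from $(0,a+b)$ to $(a,b)$ with $a\ge0$ does not decrease $H$. Thus $H(a,b)\ge G(a+b)$ on all of $\Omega$. For $s\ge s_0$, the argument of $\chi$ in the definition of $\psi$ is therefore at least $1-q\eta$, and $\psi$ is constant on this region.

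\emph{Property (iv).} For every $s\ge0$ we have $0\le\psi(0,s)\le G(s+3\eta)\le G(s)+3\eta$. This gives $0\le\psi(0,0)\le3\eta$ and $\phi(0,1)\le\rho(\sigma)+4\eta$. Since $D(\zeta)\ge(\zeta+1)^p$, equation \eqref{eq:H} gives
\[
1-H(1-\xi,\zeta)\le\frac{(\zeta+1)^q-(\zeta+1-\xi)^q}{D(\zeta)}\le\frac{q\,\xi\,(\zeta+1)^p}{D(\zeta)}\le2q\eta .
\]
Hence $\psi(1,0)\ge1-2q\eta$, and $\phi(1,0)\ge1-2q\eta-2\eta\ge1-4q\eta$.
\end{proof}

\end{document}
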